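\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Hypergraph jumps by hand: a partial result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A number $\alpha\in[0,1)$ is a \emph{jump} for $r$ if, for some $c>0$, large
$r$-graphs of density bounded away from $\alpha$ from above must contain large
subgraphs of density at least $\alpha+c$. Baber and Talbot showed, by a flag
algebra computation, that all $\alpha\in[0.2299,0.2316)$ are jumps for $r=3$.

We give a short computer-free proof of their theorem for 3-graphs that do not
contain $C_5^-=\{123,234,345,451\}$. For these 3-graphs the interval extends
down to $2/9$. \emph{We have not been able to remove the restriction, so this
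is not a proof of their theorem at full strength.}

We also give a few-line proof of the known result $\pi(C_5^-)=1/4$, and a proof
by hand that $\pi(\{K_4^-,C_5\})\le 3/11$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ consists of a finite vertex set $V(G)$ and a family
$E(G)$ of $r$-sets of vertices, its edges. If $G$ has $n$ vertices, its
\emph{density} is $|E(G)|/\binom nr$. A number $\alpha\in[0,1)$ is a
\emph{jump} for $r$ if some $c>0$ has the following property. Given
$\epsilon>0$ and $t\ge r$, every sufficiently large $r$-graph of density at
least $\alpha+\epsilon$ has a $t$-vertex subgraph of density at least
$\alpha+c$.

Erd\H os \cite{E64,E71} proved that all of $[0,r!/r^r)$ consists of jumps and
conjectured the same for $[0,1)$. Frankl and R\"odl \cite{FR} found non-jumps
for every $r\ge3$. Recently Liu and Mubayi \cite{LM} showed that $4/9$ is a
non-jump for $r=3$, and a construction of Gu (see \cite{GS}) shows that
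$r!/r^r$ is a non-jump for $r\ge5$. The first jumps beyond the range of
Erd\H os's theorem were the following.

\begin{theorem}[Baber and Talbot \cite{BT}]\label{BT:thm}
Every $\alpha\in[0.2299,0.2316)$ is a jump for $r=3$.
\end{theorem}

Here $0.2316$ is the rounded value of
\[
\beta=\frac{189+15\sqrt5}{961}=0.23157\ldots,
\]
which is the endpoint that the argument in \cite{BT} gives. That argument uses
Razborov's flag algebras \cite{R}, and its certificate is checked by computer
against $4042$ seven-vertex 3-graphs.

Our aim was a simpler proof of Theorem \ref{BT:thm}. We fall short of this, and
prove only a special case. The \emph{blow-up} $F(t)$ of a 3-graph $F$ is
obtained by replacing each vertex by $t$ copies and each edge by the
corresponding $t^3$ triples. Let $C_5^-=\{123,234,345,451\}$.

\begin{theorem}\label{main:thm}
Let $\epsilon>0$ and $t\ge3$. Every sufficiently large 3-graph of density at
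least $2/9+\epsilon$ contains $C_5^-(t)$ or has a $t$-vertex subgraph of
density at least $\beta$.
\end{theorem}

So among 3-graphs with no copy of $C_5^-$, every $\alpha\in[2/9,\beta)$ has the
jump property, with $c=\beta-\alpha$. This is not vacuous, since such 3-graphs
can have density $1/4$ (see Section \ref{ex:sec}).

To describe the proof we need two standard notions. A \emph{weighting} of a
3-graph $G$ is a probability vector $x$ on $V(G)$. Put
\[
\lambda(G,x)=6\sum_{uvw\in E(G)}x_ux_vx_w .
\]
The \emph{Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,x)$, and a
weighting that attains it is \emph{optimal}. A 3-graph is \emph{$\F$-free} if
it has no subgraph isomorphic to a member of $\F$. The \emph{Tur\'an density}
$\pi(\F)$ is the limit, as $n\to\infty$, of the largest density of an $\F$-free
3-graph on $n$ vertices. We use the following form of supersaturation
\cite{E64,ES}; see also \cite[Section 2]{K}.

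\begin{theorem}\label{blow:thm}
Let $\F$ be a finite family of 3-graphs, let $\epsilon>0$ and let $t\ge1$.
Every sufficiently large 3-graph of density at least $\pi(\F)+\epsilon$
contains $F(t)$ for some $F\in\F$.
\end{theorem}

Thus a finite family whose members all have Lagrangian above its Tur\'an
density yields jumps. This is the criterion of Frankl and R\"odl \cite{FR}.
Erd\H os \cite{E71} proposed the family consisting of
\[
F_1=K_4^-=\{123,124,134\},\qquad F_2=\{123,124,125,345\}
\]
and the tight cycle $F_3=C_5=\{123,234,345,451,512\}$. We have
$\lambda(F_1)\ge8/27$, using the weights $1/3,2/9,2/9,2/9$. We also have
$\lambda(F_2)\ge\beta$, using $x_1=x_2=(1-\mu)/2$ and $x_3=x_4=x_5=\mu/3$ with
$\mu=(18-3\sqrt5)/31$. Baber and Talbot add two seven-vertex 3-graphs to
$F_1,F_2,F_3$, and show that the resulting family $\F'$ has
$\pi(\F')\le0.2299$. We instead replace $C_5$ by $C_5^-$.

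\begin{lemma}\label{main:lem}
Every $\{F_1,F_2,C_5^-\}$-free 3-graph $G$ satisfies $\lambda(G)\le2/9$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main:thm}]
The uniform weighting of an $n$-vertex 3-graph gives
$6|E(G)|/n^3\le\lambda(G)$, so Lemma \ref{main:lem} implies
$\pi(\{F_1,F_2,C_5^-\})\le2/9$. By Theorem \ref{blow:thm}, our 3-graph contains
$C_5^-(t)$, or contains $F(t)$ with $F\in\{F_1,F_2\}$. In the second case,
sample $t$ vertices of $F$ independently from an optimal weighting, and
represent them by distinct copies in $F(t)$. The expected density of these
copies is $\lambda(F)\ge\beta$, so some outcome has density at least $\beta$.
\end{proof}

Since $\lambda(C_5^-)$ is only $2/9$, the first case gives no gain in density.
This is why Theorem \ref{BT:thm} does not follow.

We claim novelty only for the proof of Lemma \ref{main:lem}. As we recall it,
the value $\pi(\{F_2,C_5^-\})=2/9$ was obtained with flag algebras by Chen, Qi,
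Yang and Zhao \cite{CQYZ}. Our proof starts from de Caen's count \cite{deC} of
the three neighbourhoods around an edge. It then studies the three links of an
edge together, as was done for cancellative 3-graphs by Keevash and Mubayi
\cite{KM}; link multigraphs also appear in the work of de Caen and F\"uredi
\cite{dCF}. The further ingredient is to weight each edge roughly inversely to
the weight of the vertices that its three neighbourhoods miss.

\section{Bounding Tur\'an densities via neighbourhoods}

\subsection{The method}

Let $G$ be a 3-graph on $V$. The \emph{neighbourhood} of a pair is
$N(uv)=\{w:uvw\in E(G)\}$, with $N(uu)=\emptyset$. The \emph{link} of $u$ is
the graph $L(u)=\{vw:uvw\in E(G)\}$. Note that $G$ is $F_1$-free exactly when
all links are triangle-free, and $F_2$-free exactly when no neighbourhood
contains an edge.

Call $a$ an \emph{apex} of the 3-set $\{a,b,c\}$ if
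$N(ab)\cap N(ac)\ne\emptyset$.

\begin{lemma}\label{apex:lem}
If $G$ is $F_1$-free then no edge has an apex. If $G$ is also $C_5^-$-free then
no 3-set has two apexes.
\end{lemma}

\begin{proof}
Let $y\in N(ab)\cap N(ac)$. If $abc$ is an edge then $abc,aby,acy$ form $F_1$.
Now suppose that $b$ is a second apex, with $z\in N(ab)\cap N(bc)$. Neither $y$
nor $z$ lies in $\{a,b,c\}$. If $y=z$ then $L(y)$ contains a triangle.
Otherwise $cya,yab,abz,bzc$ form $C_5^-$.
\end{proof}

For a weighting $x$, write $x(A)=\sum_{a\in A}x_a$ and $d(uv)=x(N(uv))$. Sums
such as $\sum_{u,v}$ are over ordered pairs and include the diagonal.

Suppose that a homogeneous polynomial of degree $k$ attains its maximum $M$
over probability vectors at $x$. By Lagrange multipliers and Euler's identity,
its partial derivative at each positive coordinate of $x$ equals $kM$. When $x$
is an optimal weighting of $G$ we always delete the vertices of weight zero.
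With $\lambda=\lambda(G)$ we then have
\begin{equation}\label{reg:eq}
\sum_v x_v\,d(uv)=\lambda\qquad\text{for every }u\in V.
\end{equation}

We also need the weighted form of Mantel's theorem, due to Motzkin and Straus
\cite{MS}. If $L$ is a triangle-free graph on $A$, and $z_a\ge0$ for all
$a\in A$, then
\begin{equation}\label{MS:eq}
2\sum_{a,b:\ ab\in L}z_az_b\le\Big(\sum_{a\in A}z_a\Big)^2 .
\end{equation}

\subsection{An example}\label{ex:sec}

Lemma \ref{apex:lem} alone determines $\pi(C_5^-)$. This density was found with
computer assistance by Lidick\'y, Mattes and Pfender \cite{LMP} and by
Bodn\'ar, Le\'on, Liu and Pikhurko \cite{BLLP}. The example is not needed for
Lemma \ref{main:lem}.

\begin{theorem}
An $\{F_1,C_5^-\}$-free 3-graph $G$ on $n$ vertices has at most
$\frac14\binom{n+1}3$ edges. Consequently $\pi(C_5^-)=1/4$.
\end{theorem}

\begin{proof}
Fix a vertex $a$, and take degrees in the graph $L(a)$. If $by\in L(a)$, then
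at least $\deg y$ vertices $c$ have a common neighbour with $b$, counting
$c=b$. Average over the neighbours $y$ of $b$, and sum over non-isolated $b$.
The number of ordered pairs $(b,c)$ with a common neighbour is therefore at
least
\[
\sum_{\{b,y\}\in L(a)}
\Big(\frac{\deg y}{\deg b}+\frac{\deg b}{\deg y}\Big)\ge2|L(a)|.
\]
At most $n-1$ of these pairs have $b=c$, so $a$ is an apex of at least
$|L(a)|-(n-1)/2$ triples. Summing over $a$ and applying Lemma \ref{apex:lem},
\[
3|E(G)|-\binom n2\le\binom n3-|E(G)|,
\]
which is the first claim. Identifying the vertices $2$ and $5$ of $C_5^-$ gives
a copy of $F_1$, so $F_1(2)$ contains $C_5^-$. Theorem \ref{blow:thm} now gives
$\pi(C_5^-)\le1/4$.

For the lower bound use the standard construction. For $n=3^k$, take the
complete balanced 3-partite 3-graph and repeat inside each part. This gives
$(n^3-n)/24$ edges. Two edges sharing a pair lie in the same 3-partite piece,
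and $C_5^-$ is not 3-partite, so there is no copy of $C_5^-$.
\end{proof}

\subsection{Proof of Lemma \ref{main:lem}}

Let $G$ be $\{F_1,F_2,C_5^-\}$-free, let $x$ be an optimal weighting, and
suppose that $\lambda=\lambda(G)>2/9$. For an edge $e=uvw$ put
\[
S=S(e)=N(uv)\cup N(uw)\cup N(vw),\qquad R=R(e)=V\setminus S,
\]
and let $\rho=\rho(e)=x(R)$. The three neighbourhoods are disjoint by
Lemma \ref{apex:lem}, and $e\subseteq S$.

Let $\E$ denote expectation over a random edge, where $uvw$ has probability
$6x_ux_vx_w/\lambda$. Cauchy--Schwarz gives de Caen's inequality
\begin{equation}\label{deC:eq}
\E\rho=1-\frac3\lambda\sum_{u,v}x_ux_v\,d(uv)^2\le1-3\lambda<\frac13 .
\end{equation}
We will obtain a contradiction by showing that $\E\rho\ge1/3$.

For $P,Q\subseteq V$ define
\[
W_e(P,Q)=\sum_{p\in P,\ q\in Q}x_px_q\,|N(pq)\cap e| .
\]
Adding (\ref{reg:eq}) over the three vertices of $e$, we get
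\begin{equation}\label{split:eq}
3\lambda=W_e(V,V)=W_e(S,V)+W_e(S,R)+W_e(R,R).
\end{equation}
We bound the last term for each edge, and the other two on average.

\begin{lemma}\label{R:lem}
Every edge $e$ satisfies $W_e(R,R)\le\frac43\rho^2$.
\end{lemma}

\begin{proof}
Let $e=uvw$, and for $p,q\in R$ let $m(pq)=|N(pq)\cap e|$. This multiplicity
counts the links $L(u),L(v),L(w)$ that contain $pq$. It is at most $2$, since
$G$ is $F_2$-free. We first note the following.

\begin{itemize}
\item[$(*)$] If the three pairs in a 3-subset of $R$ have total multiplicity at
least $5$, then two of them lie in exactly the same two links, and the third
lies only in the remaining link. In particular the total is $5$.
\end{itemize}

Indeed, each link contains at most two of the pairs, so two of the links
contain exactly two. A link containing two pairs makes their common vertex an
apex. By Lemma \ref{apex:lem}, these two links contain the same two pairs. As
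$m\le2$, the remaining link contains neither of them, so it contains the third.

Suppose that the lemma fails. Then the maximum $\Lambda$ of
$\sum_{p,q}z_pz_q\,m(pq)$ over probability vectors $z$ on $R$ exceeds $4/3$.
Work within the support of a maximizer $z$, where $\sum_qz_q\,m(pq)=\Lambda$
for every $p$. By averaging, for any $k$ vertices there is a vertex whose total
multiplicity to them exceeds $4k/3$. For $k=1,2,3,4$ this total is at least
$2,3,5,6$ respectively. We use these four cases in turn. Each time, the total
is too large for the vertex found to be one already chosen.

First we get $p_1,q_1$ with $m(p_1q_1)=2$, say $p_1q_1\in L(u)\cap L(v)$. Next,
by $(*)$ and after swapping $p_1$ and $q_1$ if necessary, we get $p_2$ with
$p_2q_1\in L(u)\cap L(v)$ and $p_1p_2\in L(w)$.

Third, we get $q_2$ with total multiplicity at least $5$ to $p_1,p_2,q_1$. By
$(*)$ we have $m(q_2p_i)+m(q_2q_1)\le3$ for $i=1,2$. This forces $m(q_2q_1)=1$
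and $m(q_2p_1)=m(q_2p_2)=2$. By $(*)$ again, $q_1q_2\in L(w)$ and all four
pairs $p_iq_j$ lie in $L(u)\cap L(v)$.

Finally we get $s$ with total multiplicity at least $6$ to these four vertices.
By $(*)$ we have $m(sp_i)+m(sq_j)\le3$ for all $i,j$, so equality always holds.
Hence $m(sp_1)=m(sp_2)=1$ or $m(sq_1)=m(sq_2)=1$. By $(*)$ the two pairs in
question lie in $L(w)$. They complete a triangle in $L(w)$, a contradiction.
\end{proof}

\begin{lemma}\label{S:lem}
For every $\eta>0$,
\[
\E\,\frac{W_e(S,V)+W_e(S,R)}{\rho+\eta}\le
\E\,\frac{2-\rho-\rho^2}{3(\rho+\eta)} .
\]
\end{lemma}

\begin{proof}
Fix a pair $vw$ and let $A=N(vw)$. For $a,b\in A$ write
\[
S_a=N(av)\cup N(aw),\quad R_a=R(avw),\quad
\rho_a=x(R_a),\quad\rho_{ab}=x(R_a\cap R_b).
\]
For each $a$, the sets $A,S_a,R_a$ partition $V$. We claim that
\begin{equation}\label{inR:eq}
N(ab)\subseteq R_a\cap R_b .
\end{equation}
Let $y\in N(ab)$. Then $y\notin A$, since $G$ is $F_2$-free. The vertex $v$ is
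an apex of $\{a,b,v\}$, because $w\in N(va)\cap N(vb)$. So $a$ is not an apex
of this set, and $y\notin N(av)$. By symmetry $y$ also avoids $N(aw)$, $N(bv)$
and $N(bw)$. This proves (\ref{inR:eq}).

Put $h_{ab}=2d(ab)-\rho_{ab}$. By (\ref{inR:eq}) we have
$h_{ab}\le\rho_{ab}\le\rho_a$. Also by (\ref{inR:eq}), for each $y\in V$ the
edges of $L(y)$ inside $A$ all lie inside $\{a\in A:y\in R_a\}$. Apply
(\ref{MS:eq}) on this set, multiply by $x_y$, and sum over $y$. The result is
\begin{equation}\label{cop:eq}
\sum_{a,b\in A}z_az_b\,h_{ab}\le0\qquad\text{whenever all }z_a\ge0 .
\end{equation}

Now let $e=avw$ and $b\in A$. As a function of $q$, the number $|N(bq)\cap e|$
is the sum of the indicators of $N(ab)$ and $S_b$. Moreover
$x(S_b)=1-d(vw)-\rho_b$ and $x(S_b\cap R_a)=\rho_a-\rho_{ab}$. Using
(\ref{inR:eq}), we find
\begin{align}
W_e(A,V)+W_e(A,R_a)
&=\sum_{b\in A}x_b\big(2d(ab)+x(S_b)+x(S_b\cap R_a)\big)\notag\\
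&=d(vw)\big(1-d(vw)\big)+\sum_{b\in A}x_b(\rho_a-\rho_b+h_{ab}).
\label{book:eq}
\end{align}
The last sum is non-positive on a suitable average over $a$. To see this, put
$\sigma_a=\sqrt{\rho_a+\eta}$ and symmetrize in $a$ and $b$:
\begin{align*}
\sum_{a,b}x_ax_b\,\frac{\rho_a-\rho_b+h_{ab}}{\rho_a+\eta}
={}&\sum_{a,b}\frac{x_a}{\sigma_a}\,\frac{x_b}{\sigma_b}\,h_{ab}\\
&+\frac12\sum_{a,b}x_ax_b\Big(\frac1{\sigma_a}-\frac1{\sigma_b}\Big)^2
\big(h_{ab}-(\sigma_a+\sigma_b)^2\big).
\end{align*}
The first sum on the right is non-positive by (\ref{cop:eq}). So is the second,
because $h_{ab}\le\sigma_a^2$.

Multiply (\ref{book:eq}) by $6x_ax_vx_w/(\lambda(\rho_a+\eta))$, and sum over
$a\in A$ and over all unordered pairs $vw$. Each edge $e$ occurs once for each
of the three neighbourhoods that partition $S(e)$. If these have weights
$d_1,d_2,d_3$, we obtain
\[
\E\,\frac{W_e(S,V)+W_e(S,R)}{\rho+\eta}\le
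\E\,\frac{\sum_id_i(1-d_i)}{\rho+\eta}.
\]
Finally, $\sum_id_i=1-\rho$, so
\[
\sum_id_i(1-d_i)\le(1-\rho)-\frac{(1-\rho)^2}3=\frac{2-\rho-\rho^2}3 .\qedhere
\]
\end{proof}

Take $\eta=9\lambda-2>0$, so that $3\lambda=(2+\eta)/3$. Divide
(\ref{split:eq}) by $\rho+\eta$, take expectations, and apply Lemmas
\ref{R:lem} and \ref{S:lem}. This gives
\[
\E\,\frac{2+\eta}{3(\rho+\eta)}\le\E\,\frac{2-\rho+3\rho^2}{3(\rho+\eta)},
\]
which rearranges to
\[
\frac13\le\E\,\frac{\rho^2}{\rho+\eta}\le\E\rho .
\]
This contradicts (\ref{deC:eq}) and proves Lemma \ref{main:lem}.\qed

\subsection{Other results}

When copies of $C_5^-$ are allowed, we can prove the following by hand. It
gives $\pi(\F')\le3/11=0.2727\ldots$, which exceeds $\beta$ and so yields no
jumps. Better bounds are known by computer. For instance, Falgas-Ravry and
Vaughan \cite{FV} showed that $\pi(\{F_1,F_2,F_3\})=12/49$.

\begin{theorem}\label{311:thm}
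Every $\{K_4^-,C_5\}$-free 3-graph $G$ satisfies $\lambda(G)\le3/11$. Hence
$\pi(\{K_4^-,C_5\})\le3/11$.
\end{theorem}

\begin{proof}
Let $x$ be optimal, and assume that $\lambda=\lambda(G)>0$. In this proof,
expectations are over vertices sampled independently from $x$. Write $[abc]$
for the indicator that $abc$ is an edge, and put $m_k=\E\,d(uv)^k$, so that
$m_1=\lambda$.

If $\sum_uz_u=0$, then (\ref{reg:eq}) gives
\[
\lambda(G,x+tz)=\lambda+3t^2\sum_{u,v}z_uz_v\,d(uv)+O(t^3),
\]
so the double sum is non-positive. The matrix $(\lambda-d(uv))_{u,v}$ also
annihilates $x$, and hence it is positive semidefinite. By the Schur product
theorem, so is its entrywise cube. Thus $\E(\lambda-d(uv))^3\ge0$, and
\begin{equation}\label{m3:eq}
m_3\le3\lambda m_2-2\lambda^3\le\frac{9m_2^2}{8\lambda},
\end{equation}
where the last step is $(3m_2-4\lambda^2)^2\ge0$.

Let $\Pi=[cya][yab][abz]$. If $\Pi=1$, then at most one of $cyz,caz,cbz$ is an
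edge. Indeed, $caz$ together with either of the others gives an apex to $cya$
or to $abz$. The triples $cyz$ and $cbz$ together complete a copy of $C_5$; its
five vertices are distinct because any two of them share an edge. Using the
symmetry that reverses the sequence $c,y,a,b,z$, we get
\[
\E\,\Pi[caz]+2\,\E\,\Pi[cbz]\le\E\,\Pi=\E\,[yab]\,d(ya)\,d(ab)\le m_3,
\]
where the last step uses $2d(ya)d(ab)\le d(ya)^2+d(ab)^2$.

Now define
\[
X(a,b,c)=\sum_yx_y\big([aby][acy]+[aby][bcy]+[acy][bcy]\big).
\]
Then $\E X=3m_2$, and expanding the square gives
\[
\E X^2=3\,\E\,\Pi[caz]+6\,\E\,\Pi[cbz]\le3m_3 .
\]
By Lemma \ref{apex:lem}, $X$ vanishes when $abc$ is an edge, an event of
probability $\lambda$. Cauchy--Schwarz and (\ref{m3:eq}) therefore give
\[
9m_2^2\le(1-\lambda)\,\E X^2\le(1-\lambda)\frac{27m_2^2}{8\lambda},
\]
that is, $\lambda\le3/11$.
\end{proof}

\section{Open problems}

The problem of proving Theorem \ref{BT:thm} by hand remains. The absence of
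$C_5^-$ enters the proof of Lemma \ref{main:lem} only through $(*)$ and
(\ref{inR:eq}), but it cannot simply be replaced by the absence of $C_5$.
Since $\pi(\{F_1,F_2,F_3\})=12/49>\beta$, further 3-graphs must be forbidden.
Baber and Talbot also observe that $\pi(\F')>2/9$, so an argument for their
family cannot end at the value $2/9$ as ours does.

Falgas-Ravry and Vaughan conjectured that $\pi(\{K_4^-,C_5\})=1/4$; see
\cite{DLPV}, where an analogue for squared codegrees is proved. The proof of
Theorem \ref{311:thm} gives $\lambda\le1/4$ whenever all non-zero values of
$d(uv)$ are equal, since then $m_3=m_2^2/\lambda$. Can unequal values be
handled without loss, by a weighting like that in Lemma \ref{S:lem}?

\end{document}
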